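\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage{cite}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bk}{{\overline{k}}}
\newcommand{\bp}{{\overline{p}}}
\newcommand{\bq}{{\overline{q}}}
\newcommand{\br}{{\overline{r}}}
\newcommand{\bs}{{\overline{s}}}
\newcommand{\dist}{\mathrm{dist}}
\theoremstyle{plain}
\newtheorem{Trm}{Theorem}
\newtheorem{trma}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Sta}{Proposition}
\renewcommand{\proofname}{\bf Proof}
\renewcommand{\thetrma}{\Alph{trma}}

\title{Kolmogorov widths of an intersection of anisotropic balls in an arbitrary mixed norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
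\maketitle

\begin{abstract}
For any number $d$ of indices, any exponents $1\le q_1,\dots,q_d\le\infty$ and any $n\le N/2$, the Kolmogorov $n$-width of an arbitrary intersection of anisotropic balls in the $N$-dimensional space $l^{\bk}_{\bq}$ is determined up to a power of $\log N$. The same formula holds for every convex compact set having the symmetries of a mixed norm. As a consequence, the rigid anisotropic balls are described for every $d$.
\end{abstract}

\section{Introduction}

This paper deals with the Kolmogorov widths of finite-dimensional balls and their intersections in mixed norms. Such widths arise in the discretization of Besov and Nikol'skii classes and of anisotropic classes. Their systematic study was started by Galeev, and it has advanced by treating one range of exponents after another. We give a single formula which is valid, up to logarithmic factors, for all exponents and for any number of indices.

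We begin with the notation.

Let $d\in\N$, $\bk=(k_1,\dots,k_d)\in\N^d$, $\bq=(q_1,\dots,q_d)\in[1,\infty]^d$. We write $[k]=\{1,\dots,k\}$, $\Omega=[k_1]\times\dots\times[k_d]$, $N=k_1\cdots k_d$. The space $l^{\bk}_{\bq}$ is $\R^\Omega$ with the following norm. For $d=1$ it is the usual $l_{q_1}$-norm, and for $d\ge 2$
$$
\|x\|_{l^{\bk}_{\bq}}=\Bigl\|\Bigl(\|(x_{u_1,\dots,u_d})_{u_2,\dots,u_d}\|_{l^{(k_2,\dots,k_d)}_{(q_2,\dots,q_d)}}\Bigr)_{u_1=1}^{k_1}\Bigr\|_{l^{k_1}_{q_1}}.
$$
Thus \emph{the first index is the outermost one}; the space $l^{m,k}_{q,\sigma}$ of \cite{vas_mix} is $l^{(k,m)}_{(\sigma,q)}$. The unit ball of $l^{\bk}_{\bq}$ is denoted by $B^{\bk}_{\bq}$. For a subset $M$ of a normed space $X$, the Kolmogorov width is
$$
d_n(M,\,X)=\inf_{\dim L\le n}\ \sup_{x\in M}\ \dist(x,\,L),
$$
where $L$ runs over linear subspaces of $X$. Our main objects are the sets
\begin{align}
\label{m_def}
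M=\cap_{\alpha\in{\cal A}}\,\nu_\alpha B^{\bk}_{\bp_\alpha},\qquad {\cal A}\ne\varnothing,\quad \nu_\alpha>0,\quad \bp_\alpha\in[1,\infty]^d .
\end{align}

For $d=1$ the orders of $d_n(B_p^N,\,l_q^N)$ are classical \cite{pietsch, stesin, kashin_oct, kashin, gluskin, garn_glus}, apart from a logarithmic gap for $q=\infty$, $p<2$. Intersections were considered in \cite{galeev1, vas_ball}. For $d\ge 2$ and $n\le N/2$, the following results are available.
\begin{enumerate}
\item For $2\le q_j<\infty$, Vasil'eva found the orders for all sets \eqref{m_def}. The case $d=2$ is in \cite{vas_besov, vas_mix}, and arbitrary $d$ is in \cite{vas_anis}.
\item For $q_1=\dots=q_d\le 2$, the orders follow from a theorem of Malykhin and Ryutin \cite{mr_uncond}; see also \cite{vas_small}.
\item For one ball, the order is known if, for some $m$, one has $p_j\ge q_j$ for $j\le m$ and $p_j\le q_j\le 2$ for $j>m$; see \cite{mr_oct} and \cite[\S 1]{vas_anis}.
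\item For $d=2$, Malykhin and Ryutin \cite{mr_rigid}, continuing \cite{galeev2, galeev3, izaak, mr_oct}, found all exponents for which the ball is \emph{rigid}, i.e., $d_n$ has the order of $d_0$. They also discovered an exceptional case, in which a mix of two rigid balls is not rigid. In that case they proved a power saving, without a matching lower estimate.
\item For $d=2$, Dirksen and Ullrich \cite{dir_ull} treated two families of cases with an infinite target exponent.
\end{enumerate}

It is convenient to regard $\Omega$ as the set of leaves of a rooted tree. Its \emph{nodes} of level $j\in\{0,\dots,d\}$ are the prefixes $u_{\le j}=(u_1,\dots,u_j)$, and a node is identified with the set of leaves having this prefix. A nonempty convex compact set $M\subset\R^\Omega$ is called \emph{invariant} if it is preserved by all changes of signs of the coordinates and by all automorphisms of this rooted tree. Let ${\cal R}=[k_1]\times\dots\times[k_d]$. For $\br\in{\cal R}$ we denote by $e(\br)$ the indicator of $[r_1]\times\dots\times[r_d]$ and put
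$$
\lambda_M(\br)=\max\{t\ge 0:\; te(\br)\in M\}.
$$
The set \eqref{m_def} is invariant, and for it
$$
\lambda_M(\br)=\inf_{\alpha\in{\cal A}}\ \nu_\alpha\prod_{j=1}^d r_j^{-1/p_{\alpha,j}}.
$$

We set $c_j=\max\{1/q_j,\,1/2\}$. For a real vector $\bs\in\prod_j[1,k_j]$ and $1\le i\le d$, let
\begin{align}
\label{gamma}
\Gamma_i(\bs)=\min\Bigl\{\prod_{j=i}^d k_j^{1/q_j}\Bigl(\frac{t_j}{k_j}\Bigr)^{c_j}:\ 1\le t_j\le k_j,\ \ t_i\cdots t_j\ge s_i\cdots s_j\ \ (i\le j\le d)\Bigr\},
\end{align}
where the $t_j$ are real, and let $\Gamma_{d+1}(\bs)=1$. This minimum is computed in \eqref{gamma_expl} below. For $\br\in{\cal R}$ and $R\ge 1$ we define
\begin{align}
\label{phi}
\Phi_i(\br,\bs)=\Gamma_i(\bs)\prod_{j<i}r_j^{1/q_j},\qquad 1\le i\le d+1,
\end{align}
\begin{align}
\label{psi}
\Psi(\br,\,R)=\max\Bigl\{\min_{1\le i\le d+1}\Phi_i(\br,\bs):\ \ r_j\le s_j\le k_j,\ \ \prod_{j=1}^d\frac{s_j}{r_j}\le R\Bigr\}.
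\end{align}

Throughout, $\Lambda=\log_2(2N)$, and $C$ stands for positive numbers depending only on $d$. The relation $f\lesssim g$ means that $f\le Cg$. Dependence of the constant on further parameters is indicated under the sign.

\begin{Trm}
\label{main}
Let $d\in\N$, $\bk\in\N^d$, $\bq\in[1,\infty]^d$, $1\le n\le N/2$, and let $M$ be an invariant set, for example the set \eqref{m_def}. Put
$$
F=\max_{\br\in{\cal R}}\ \lambda_M(\br)\,\Psi(\br,\,N/n).
$$
Then
\begin{align}
\label{main_est}
\Lambda^{-2d}F\lesssim d_n(M,\,l^{\bk}_{\bq})\lesssim\Lambda^{C}F .
\end{align}
If $1<q_j<\infty$ for all $j$, then $d_n(M,\,l^{\bk}_{\bq})\underset{\bq}{\gtrsim}F$.
\end{Trm}

By duality, Theorem \ref{main} also gives the Gelfand widths of all anisotropic balls with the same precision. We do not determine the exact logarithmic factor. It cannot be removed altogether, by \cite{garn_glus}, and finding it in general would include the case $d=1$, $q=\infty$, $p<2$ mentioned above.

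The formula has the following meaning. A subspace of dimension $N/R$ forces each coordinate to be confused with about $R$ others. The ratios $s_j/r_j$ describe how this multiplicity is shared among the levels of the tree. The value $\Phi_i$ measures the part of the error which branches off at level $i$, and $\Phi_{d+1}$ is the error of approximation by zero.

If all $q_j\ge 2$, then only $\Phi_1$ and $\Phi_{d+1}$ matter. Indeed, taking $s_j/r_j=(k_j/r_j)^{\vartheta(1-2/q_j)}$ with the largest admissible $\vartheta\le 1$, we get
$$
\Psi(\br,\,N/n)=\min\Bigl\{\prod_j r_j^{1/q_j},\ \ n^{-1/2}\prod_j k_j^{1/q_j}r_j^{1/2}\Bigr\}.
$$
This is the quantity on which the estimates in \cite{vas_mix, vas_anis} rest. For $d\ge 3$ the intermediate terms $\Phi_i$ produce a new effect, which is seen already for one ball.

\begin{Cor}
\label{example}
Let $d=3$, $1<q<2$, $k_1\ge k_2^q$, and $2\le R\le k_3$, where $R=N/n$. Then, up to constant factors and powers of $\Lambda$, the width $d_n(B^{\bk}_{(1,\infty,1)},\,l^{\bk}_{(q,1,\infty)})$ equals
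$$
\begin{cases}
(Rk_2)^{1/q}\,k_3^{-1/2} & \text{if } R\le k_2^{q-1},\\[2pt]
R^{1/2}\,k_2^{(3-q)/2}\,k_3^{-1/2} & \text{if } R\ge k_2^{q-1}.
\end{cases}
$$
\end{Cor}

Another consequence extends the description of rigid balls from \cite{mr_rigid} to any number of indices. Recall that $d_0(B^{\bk}_{\bp},\,l^{\bk}_{\bq})=\prod_jk_j^{(1/q_j-1/p_j)_+}$.

\begin{Cor}
\label{rigid}
Write $d_n=d_n(B^{\bk}_{\bp},\,l^{\bk}_{\bq})$ and consider the conditions:
\begin{enumerate}
\item[{\rm (i)}] $q_j\le\max\{p_j,\,2\}$ for all $j$;
\item[{\rm (ii)}] there are no $i<j$ such that $p_i<q_i$ and $q_j<\min\{p_j,\,q_i\}$.
\end{enumerate}
If both hold, then $d_n\gtrsim\Lambda^{-2d}d_0$ for all $\bk$ and $n\le N/2$; if, moreover, $1<q_j<\infty$ for all $j$, then $d_n\underset{\bq}{\gtrsim}d_0$. If one of the conditions fails, then there is $\gamma>0$ such that $d_n\le k^{-\gamma}d_0$ whenever $k_1=\dots=k_d=k$ is large and $n\ge Nk^{-\gamma}$.
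\end{Cor}

The plan is as follows. In \S 2 we study the functions $\Phi_i$ and prove the upper estimate. There Brouwer's theorem turns the max--min \eqref{psi} into a choice of $\bs$ for which all relevant $\Phi_i$ are small at once, and a subspace is built from this $\bs$. In \S 3 the lower estimate is proved for linear approximation of a random vector, by means of percolation on the tree. In \S 4 arbitrary approximation is reduced to the linear one. The corollaries are derived in \S 5.

\section{Auxiliary assertions and proof of the upper estimate}

From now on, $\|\cdot\|$ is the norm of $l^{\bk}_{\bq}$, and $e_u$ ($u\in\Omega$) are the standard basis vectors.

A set $A\subset\Omega$ has \emph{branching at most $\br$} if, for each $j$, every node of level $j-1$ has at most $r_j$ children that meet $A$. Let $V_{\br}$ be the set of vectors $x$ with $\|x\|_\infty\le 1$ whose support has branching at most $\br$. Polytopes of this kind go back to Gluskin \cite{gluskin1}; cf.\ \cite{vas_mix, vas_anis}. A set of branching at most $\br$ is mapped into $[r_1]\times\dots\times[r_d]$ by an automorphism of the tree. Hence
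\begin{align}
\label{v_incl}
\lambda_M(\br)V_{\br}\subset M,\qquad \|x\|\le\prod_jr_j^{1/q_j}\quad\text{for }x\in V_{\br}.
\end{align}

\subsection{The functions $\Gamma_i$ and $\Psi$}

Fix $\bs$ and write $\kappa_j=\ln k_j$, $\sigma_j=\ln s_j$. For $\vartheta\in[0,1]$ let $\chi_j(\vartheta)=1$ if $c_j\le\vartheta$, and $\chi_j(\vartheta)=0$ otherwise. Put
$$
O_i(\vartheta)=\max_{i-1\le m\le d}\ \sum_{j=i}^m\bigl(\sigma_j-\kappa_j\chi_j(\vartheta)\bigr),
$$
the empty sum being zero.

The following \emph{transport procedure} solves all the problems \eqref{gamma} simultaneously. Initially, level $j$ carries the mass $\sigma_j$. We perform the steps $i=d,\,d-1,\dots,1$ in this order. At step $i$, mass is moved to level $i$ from the levels $j>i$ with $c_j>c_i$, which are emptied in the order of nonincreasing $c_j$. The step ends when level $i$ carries the mass $\kappa_i$ or all these levels are empty. For $j\ge i$ we denote by $\ln t^i_j$ the mass on level $j$ after step $i$.

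\begin{Lem}
\label{transport}
{\rm 1.} Let $\Delta\ge 0$, $0\le\tau_j\le\kappa_j$, and $\sum_{j=i}^m\tau_j\ge\sum_{j=i}^m\sigma_j-\Delta$ for $i\le m\le d$. Then
$$
\sum_{j\ge i,\ c_j>\vartheta}\tau_j\ge O_i(\vartheta)-\Delta,\qquad 0\le\vartheta\le 1.
$$
{\rm 2.} The minimum in \eqref{gamma} is attained at $(t^i_j)_{j\ge i}$, and
\begin{align}
\label{gamma_expl}
\ln\Gamma_i(\bs)=\int_0^1O_i(\vartheta)\,d\vartheta-\sum_{j\ge i}\Bigl(c_j-\frac1{q_j}\Bigr)\kappa_j .
\end{align}
\end{Lem}

\begin{proof}
For each $m$, the sum in assertion 1 is at least $\sum_{j=i}^m(\tau_j-\kappa_j\chi_j(\vartheta))$. This gives assertion 1.

Mass only moves to levels with smaller numbers, so $(t^i_j)_{j\ge i}$ satisfies the constraints in \eqref{gamma}. Fix $\vartheta$, let $o_i$ be the sum of $\ln t^i_j$ over $j\ge i$ with $c_j>\vartheta$, and let $o_{d+1}=0$. If $c_i>\vartheta$, then $o_i=o_{i+1}+\sigma_i$. If $c_i\le\vartheta$, then the levels with $c_j>\vartheta$ are emptied first, and $o_i=(o_{i+1}+\sigma_i-\kappa_i)_+$. The numbers $O_i(\vartheta)$ obey the same recursion, whence $o_i=O_i(\vartheta)$. It remains to use assertion 1 with $\Delta=0$ and the identity
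$$
\sum_{j\ge i}c_j\tau_j=\int_0^1\sum_{j\ge i,\ c_j>\vartheta}\tau_j\,d\vartheta .
$$
\end{proof}

By \eqref{gamma_expl}, $\ln\Gamma_i$ is nondecreasing and $1$-Lipschitz in each $\sigma_j$. Decreasing the numbers $s_j$ in \eqref{psi}, we obtain
\begin{align}
\label{lip}
\Psi(\br,\,BR)\le B\,\Psi(\br,\,R),\qquad B,\,R\ge 1.
\end{align}
We also have
\begin{align}
\label{compare}
s_i=k_i\ \Rightarrow\ \Phi_{i+1}(\br,\bs)\le\Phi_i(\br,\bs);\qquad s_i=r_i\ \Rightarrow\ \Phi_i(\br,\bs)\le\Phi_{i+1}(\br,\bs).
\end{align}
Indeed, in the first case $t_i=k_i$ is forced in \eqref{gamma}. In the second case we can take $t_i=r_i$ and use $c_i\ge 1/q_i$.

The next lemma is an argument of Knaster--Kuratowski--Mazurkiewicz type.

\begin{Lem}
\label{brouwer}
Let $R>1$, $\Psi=\Psi(\br,R)$, and $\prod_jr_j^{1/q_j}\ge 2\Psi$. Then there are $\bs$ and $i_0\in[d]$ such that $r_j\le s_j\le k_j$, $\prod_j(s_j/r_j)=R$,
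$$
s_j=r_j\ \text{ for }j>i_0,\qquad \Phi_i(\br,\bs)<2\Psi\ \text{ for }i\le i_0 .
$$
\end{Lem}

\begin{proof}
Consider the simplex of vectors $y\in\R^d_+$ with $\sum y_j=\ln R$. Define $\bs=\bs(y)$ and the overflows $z_j\ge 0$ by $z_0=0$,
$$
\ln\frac{s_j}{r_j}=\min\Bigl\{\ln\frac{k_j}{r_j},\ y_j+z_{j-1}\Bigr\},\qquad z_j=y_j+z_{j-1}-\ln\frac{s_j}{r_j}.
$$
Then $\prod_j(s_j/r_j)=Re^{-z_d}$, so $\bs(y)$ is admissible in \eqref{psi}. Since $\Phi_{d+1}\ge 2\Psi$, the continuous functions
$$
\psi_i(y)=\bigl(2\Psi-\Phi_i(\br,\bs(y))\bigr)_+,\qquad 1\le i\le d,
$$
have no common zero. By Brouwer's theorem, the map $y\mapsto(\ln R)\,\psi(y)/\sum_i\psi_i(y)$ has a fixed point. At this point, $y_i>0$ implies $\Phi_i<2\Psi$.

We show by induction that $y_i+z_{i-1}>0$ implies $\Phi_i<2\Psi$. Only the case $z_{i-1}>0$ needs an argument. In this case $s_{i-1}=k_{i-1}$ and $y_{i-1}+z_{i-2}>0$, so $\Phi_i\le\Phi_{i-1}<2\Psi$ by \eqref{compare}. In the same way, $z_d>0$ would give $\Phi_{d+1}<2\Psi$. Hence $z_d=0$.

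Thus $\Phi_i<2\Psi$ whenever $s_i>r_i$. Let $i_0$ be the largest such index. The second implication in \eqref{compare} extends the inequality to all $i\le i_0$.
\end{proof}

\subsection{Approximation of the sets $V_{\br}$}

We need three standard probabilistic facts. The first is a variant of the almost orthogonal systems used for the widths of octahedra \cite{kashin_oct}. The other two are familiar from hashing.

\begin{Lem}
\label{random}
The following assertions hold with an absolute constant $C$.
\begin{enumerate}
\item[{\rm (a)}] For $b,\,g\in\N$ there are orthonormal bases $\{\varphi_{\mu,\gamma}\}_{\gamma\in[g]}$ of $\R^g$, $\mu\in[b]$, such that $|\langle\varphi_{\mu,\gamma},\varphi_{\mu',\gamma'}\rangle|\le C\sqrt{\ln(2bg)/g}$ for $\mu\ne\mu'$.
\item[{\rm (b)}] For $b,\,w\in\N$ there is a map $h:[b]\times\Z_w\to\Z_w$ such that, for $\mu\ne\mu'$, the function $z\mapsto h(\mu,z)-h(\mu',z)$ takes each value at most $C\ln(2bw)$ times.
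\item[{\rm (c)}] Let a $k$-element set be divided into $r$ cells of equal size. There is a family of at most $C\ln(2k)$ permutations of this set with the following property. Every subset of size at most $r$ splits into at most $C\ln(2k)$ parts, and each part is mapped by one of the permutations to a set with at most one point in each cell.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) Take independent uniformly distributed bases. Each of the at most $(bg)^2$ inner products exceeds $t$ in modulus with probability at most $2e^{-gt^2/2}$.

(b) Take independent uniform values of $h$. For given $\mu\ne\mu'$, a given value is taken at least $t$ times with probability at most $\binom wtw^{-t}\le 1/t!$. There are at most $b^2w$ such events.

(c) Let $\#S=s\le r$ and $t=\lfloor s/4\rfloor\ge 1$. A random permutation maps $S$ into a union of $t$ cells with probability at most
$$
\binom rt\Bigl(\frac tr\Bigr)^s\le e^t\Bigl(\frac tr\Bigr)^{s-t}\le e^{s/4}4^{-3s/4}\le 2^{-s}.
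$$
Take $D=\lceil\log_2(3k)\rceil$ independent permutations. Since $\sum_{s\ge1}k^s2^{-Ds}<1$, they can be chosen so that every nonempty $S$ with $\#S\le r$ has an image meeting more than $\#S/4$ cells. Remove from $S$ one point for each of these cells and repeat.
\end{proof}

The construction below develops an idea of Malykhin and Ryutin \cite{mr_rigid}. They approximated by vectors which are constant on the sets of a partition, and chose the partition so that the error is scattered among many blocks. Here the scattering has to be optimal at all levels simultaneously, and it is combined with Lemma \ref{random}(a).

\begin{Sta}
\label{upper_v}
For $\br\in{\cal R}$ and $R>1$ there is a subspace $L\subset\R^\Omega$ such that $\dim L\lesssim\Lambda^dN/R$ and $\dist(x,L)\lesssim\Lambda^C\,\Psi(\br,R)$ for all $x\in V_{\br}$.
\end{Sta}

\begin{proof}
Let $\Psi=\Psi(\br,R)$. If $\prod_jr_j^{1/q_j}<2\Psi$, we take $L=\{0\}$. Otherwise, let $\bs$ and $i_0$ be given by Lemma \ref{brouwer}.

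{\bf Step 1: the parameters.} Apply the transport procedure to $\bs$. Of the initial mass on level $j$, we call $\ln r_j$ white and the remaining $\ln(s_j/r_j)$ black. The \emph{route} of a portion of mass is the nonempty set $I\subset[d]$ of levels that it visits. When only a part of the mass on some level is moved, we take it proportionally from all portions. A portion with route $I$ starts on level $\max I$, and after step $i\le\max I$ it is on level
$$
I(i):=\min\{j\in I:\ j\ge i\}.
$$
Let $\ln w_I$ be the white mass with route $I$, and let $\ln b_j$ be the black mass whose route ends on level $j$. Then
\begin{align}
\label{masses}
\prod_{I:\ \max I=j}w_I=r_j,\qquad \prod_{j=1}^db_j=R,\qquad b_j=1\ \text{ for }j>i_0,
\end{align}
\begin{align}
\label{load}
b_j\prod_{I\ni j:\ I(i)=j}w_I\le t^i_j,\qquad i\le j.
\end{align}
Put $g_j=k_j/t^j_j$ if $q_j>2$, and $g_j=1$ otherwise. If $q_j>2$, then $c_j=1/2$, so no mass ever leaves level $j$ and $t^i_j=t^j_j$. Therefore, in all cases,
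\begin{align}
\label{g_id}
g_j^{1/q_j-1/2}\le 1,\qquad g_j^{-1/2}(g_jt^i_j)^{1/q_j}=k_j^{1/q_j}\Bigl(\frac{t^i_j}{k_j}\Bigr)^{c_j},\quad i\le j.
\end{align}
By \eqref{load} with $i=j$, we have $k_j=a_jb_jg_j\prod_{I\ni j}w_I$ for some $a_j\ge 1$. Let
$$
\Omega'_j=[\lceil a_j\rceil]\times[\lceil b_j\rceil]\times[\lceil g_j\rceil]\times\prod_{I\ni j}\Z_{\lceil w_I\rceil},\qquad \Omega'=\Omega'_1\times\dots\times\Omega'_d .
$$
Then $k_j\le\#\Omega'_j\lesssim k_j$, and we regard $[k_j]$ as a subset of $\Omega'_j$. Restriction from $\Omega'$ to $\Omega$ does not increase norms or dimensions, so it suffices to construct $L$ in $\R^{\Omega'}$.

For $u\in\Omega'$, we denote the components of $u_j\in\Omega'_j$ by $\omega_j(u)$, $\mu_j(u)$, $\gamma_j(u)$ and $z_{I,j}(u)$, $I\ni j$, respectively. We write $z_I(u)=z_{I,\max I}(u)$ and call $(z_I(u))_{\max I=j}$ the \emph{label} of $u_j$. By \eqref{masses}, the number of labels on level $j$ lies between $r_j$ and $Cr_j$.

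{\bf Step 2: an operator of small rank.} For each $I$ and each $j\in I$ with $j<\max I$, Lemma \ref{random}(b) gives a map $h_{I,j}(\mu_{\le j},z)$. Its first argument is $\mu_{\le j}=(\mu_1,\dots,\mu_j)$, and its second argument and values lie in $\Z_{\lceil w_I\rceil}$. We write $u\sim v$ if $\omega(u)=\omega(v)$, $z_I(u)=z_I(v)=:z_I$ for all $I$, and
\begin{align}
\label{equiv}
z_{I,j}(u)+h_{I,j}(\mu_{\le j}(u),z_I)=z_{I,j}(v)+h_{I,j}(\mu_{\le j}(v),z_I),\qquad j\in I,\ j<\max I.
\end{align}
This is an equivalence relation, and on each class the pair $(\mu,\gamma)$ takes every value exactly once. Apply Lemma \ref{random}(a) with $b=\prod\lceil b_j\rceil$, $g=\prod\lceil g_j\rceil$, and set
$$
Pe_u=\sum_{v\sim u}\langle\varphi_{\mu(u),\gamma(u)},\ \varphi_{\mu(v),\gamma(v)}\rangle\,e_v .
$$
Each class has $bg$ elements, and the corresponding block of $P$ has rank $g$. Hence ${\rm rank}\,P=\#\Omega'/b\lesssim N/R$.

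{\bf Step 3: the error on transversal sets.} Call $A\subset\Omega'$ \emph{transversal} if, for each node, its children that meet $A$ have different labels. Then, for $u\in A$, the prefix $u_{\le j}$ is determined by the labels of $u_1,\dots,u_j$. In particular, each equivalence class contains at most one point of $A$.

Let $x$ be supported on a transversal set $A$, and let $\|x\|_\infty\le 1$. Then $\|Px-x\|_\infty\lesssim(\Lambda/g)^{1/2}$. Since the bases are orthonormal and $b_j=1$ for $j>i_0$, the vector $Px-x$ is supported on $A_1\cup\dots\cup A_{i_0}$, where
$$
A_i=\{v:\ \exists\,u\in A,\ \ u\sim v,\ \ \mu_{\le i-1}(u)=\mu_{\le i-1}(v),\ \ \mu_i(u)\ne\mu_i(v)\}.
$$
We estimate the branching of $A_i$. Fix the prefix $v_{\le j-1}$ and count the possible values of $v_j$ for $v\in A_i$. Let $u\in A$, $u\sim v$. The labels of $u$ and $v$ coincide, so $u_{\le j-1}$ is also fixed.

If $j<i$, then by \eqref{equiv} the elements $u_j$ and $v_j$ can differ only in the component $\gamma_j$. This leaves $\lesssim r_jg_j$ values of $v_j$.

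Let $j\ge i$. Take $I\ni j$ and put $m=I(i)\le j$. If $m<j$, consider equation \eqref{equiv} for the pair $(I,m)$. All its entries except $z_I$ are fixed, and $\mu_{\le m}(u)\ne\mu_{\le m}(v)$ because $m\ge i$. Hence $z_I$ has $\lesssim\Lambda$ possible values. If $m=j$, we use the trivial bound $\lceil w_I\rceil$. Once all $z_I$ with $I\ni j$ are chosen, we know the label of $u_j$, and therefore $u_j$ itself. After $\mu_j(v)$ and $\gamma_j(v)$ are chosen as well, $v_j$ is determined by the relation $u\sim v$. By \eqref{load}, the number of values of $v_j$ is $\lesssim\Lambda^Cg_jt^i_j$.

Now \eqref{v_incl}, \eqref{g_id} and Lemma \ref{transport} give
$$
\|Px-x\|\lesssim\Lambda^C\sum_{i\le i_0}g^{-1/2}\prod_{j<i}(g_jr_j)^{1/q_j}\prod_{j\ge i}(g_jt^i_j)^{1/q_j}\le\Lambda^C\sum_{i\le i_0}\Phi_i(\br,\bs)\lesssim\Lambda^C\Psi .
$$

{\bf Step 4: arbitrary supports.} Apply Lemma \ref{random}(c) to each $\Omega'_j$, the cells being the sets of elements with a given label. Choosing one permutation on each level, we obtain $\lesssim\Lambda^d$ isometries $\pi=(\pi_1,\dots,\pi_d)$ of $\R^{\Omega'}$. Let $L$ be the sum of the spaces $\pi^{-1}({\rm Im}\,P)$. Then $\dim L\lesssim\Lambda^dN/R$.

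Let $x\in V_{\br}$, and let $A$ be its support. For each node, split its children that meet $A$ as in Lemma \ref{random}(c). Colour a child by the number of its part together with the permutation assigned to this part. Colour a leaf by the sequence of colours of its prefixes. There are $\lesssim\Lambda^{2d}$ colours of leaves, and the leaves of one colour are mapped by some $\pi$ to a transversal set. It remains to apply Step 3 to each of these pieces of $x$.
\end{proof}

\subsection{Proof of the upper estimate in Theorem \ref{main}}

Let ${\cal D}$ consist of $\bk$ and of all $\br\in{\cal R}$ whose coordinates are powers of two. Then $\#{\cal D}\le\Lambda^d+1$.

\begin{Lem}
\label{decomp}
Each $x\in M$ is a sum of $\lesssim\Lambda^{d+1}$ vectors from $\cup_{\br\in{\cal D}}\,\lambda_M(\br)V_{\br}$.
\end{Lem}

\begin{proof}
We have $\|x\|_\infty e_u\in M$ for all $u$, so $\|x\|_\infty/N\le\lambda_M(\bk)$ by convexity. Hence the coordinates with $|x_u|\le\|x\|_\infty/N$ form a vector from $\lambda_M(\bk)V_{\bk}$. The other coordinates fall into at most $\Lambda$ sets, on each of which $\eta<|x_u|\le 2\eta$ for some $\eta$.

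Take one of these sets. For $j=d,\dots,1$ in turn, split every current set by grouping the nodes of level $j-1$ according to the dyadic order of the number of their children that meet this set. Each splitting keeps these nodes whole, so it preserves the regularity already achieved. We get at most $\Lambda^d$ sets $A$. For each of them there is $\br\in{\cal D}$ such that every node of level $j-1$ meeting $A$ has between $r_j$ and $2r_j$ children meeting $A$.

Such a set contains an image of $[r_1]\times\dots\times[r_d]$ under an automorphism, so $\eta\le\lambda_M(\br)$. It is also a disjoint union of $2^d$ sets of branching at most $\br$. Thus the restriction of $x$ to $A$ is a sum of $2^{d+1}$ vectors from $\lambda_M(\br)V_{\br}$.
\end{proof}

Apply Proposition \ref{upper_v} to all $\br\in{\cal D}$ with $R=C\Lambda^{2d}N/n$. If $C$ is large enough, the sum of the resulting subspaces has dimension at most $n$. By Lemma \ref{decomp} and \eqref{lip}, it approximates $M$ with the error
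$$
\lesssim\Lambda^C\max_{\br}\lambda_M(\br)\Psi(\br,R)\lesssim\Lambda^{C+2d}F .
$$
This is the upper estimate in \eqref{main_est}.

\section{Proof of the lower estimate: linear approximation of a random vector}

Fix $\br\in{\cal R}$. For each $j$, divide $[k_j]$ into $r_j$ groups of size $\lfloor k_j/r_j\rfloor$ or $\lceil k_j/r_j\rceil$. For every word $\xi=(\xi_1,\dots,\xi_j)\in[r_1]\times\dots\times[r_j]$, $1\le j\le d$, let $J_\xi$ be uniformly distributed in the $\xi_j$-th group of $[k_j]$. For every word $\xi$ of length $d$, let $\varepsilon_\xi$ be a uniform random sign. All these variables are independent. We put
$$
U_\xi=(J_{\xi_{\le1}},\dots,J_{\xi_{\le d}})\in\Omega,\qquad A=\{U_\xi\}_\xi,\qquad X=\sum_\xi\varepsilon_\xi e_{U_\xi}\in V_{\br},
$$
where $\xi$ runs over the words of length $d$. Let $\delta_m=\prod_{j>m}(r_j/k_j)$. Then $\#A=\delta_0N$. If the longest common prefix of $u,\,u'\in\Omega$ has length $m\in\{0,\dots,d\}$, then
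\begin{align}
\label{prob}
\PP(u\in A)\ge 2^{-d}\delta_0,\qquad \PP(u\in A,\ u'\in A)\le 4^d\delta_0\delta_m .
\end{align}

\begin{Sta}
\label{linear}
Let $1\le n\le N/2$, and let $E$ be a linear operator on $\R^\Omega$ with ${\rm rank}\,({\rm Id}-E)\le n$. Then $\E\|EX\|\gtrsim\Psi(\br,\,N/n)$.
\end{Sta}

\begin{proof}
By \eqref{lip}, it suffices to fix $\bs$ with $r_j\le s_j\le k_j$ and $\prod_j(s_j/r_j)\le N/(2n)$, and to find $i\in[d+1]$ such that $\E\|EX\|\gtrsim\Phi_i(\br,\bs)$. We write $Ee_u=\sum_vE_{vu}e_v$.

{\bf Step 1: a well-spread measure on the entries of $E$.} Let $\rho_j=r_j/s_j$ and $\rho=\prod_j\rho_j\ge 2n/N$. Keep each node of level $j\ge 1$ with probability $\rho_j$, independently; the root is always kept. A node is \emph{alive} if it and all its ancestors are kept. Let $W$ be the set of alive leaves; then $\E\,\#W=\rho N$. For a leaf $u$ and a node $\beta$, let $p(u,\beta)$ be the probability that both are alive.

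Consider the nonnegative measures $\theta$ on $\Omega\times\Omega$ such that, for all leaves $u,\,v$ and all nodes $\beta$,
\begin{align}
\label{pack}
\theta(u,v)\le p(u,v)E_{vu}^2,\qquad \theta(\{u\}\times\beta)\le p(u,\beta),\qquad \theta(\beta\times\{u\})\le p(u,\beta).
\end{align}
Choose one with the largest total mass $|\theta|$. Each pair $(u,v)$ enters $2d+3$ of the constraints \eqref{pack}, and by maximality at least one of these is tight. The sum of the right-hand sides of all tight constraints equals the sum of their left-hand sides, so it is at most $(2d+3)|\theta|$.

Delete from $W$ every $u$ for which the second or the third constraint in \eqref{pack} is tight for some alive $\beta$. Let $W'$ be the remaining set. If $u,\,v\in W'$, then all nodes containing $u$ or $v$ are alive, so it is the first constraint that is tight for $(u,v)$. Consequently,
$$
\E\Bigl(\#(W\setminus W')+\sum_{u,v\in W'}E_{vu}^2\Bigr)\le(2d+3)|\theta| .
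$$
The matrix $(E_{vu})_{u,v\in W'}$ acts as the identity on a subspace of dimension at least $\#W'-n$. Hence the sum of the squares of its entries is at least $\#W'-n$, and we obtain
$$
(2d+3)|\theta|\ge\E\,\#W-n\ge\rho N/2 .
$$

Say that $(u,v)$ has type $i$ if $i$ is the least index with $u_i\ne v_i$. The diagonal pairs have type $d+1$. Some type $i$ carries at least $1/(d+1)$ of the mass. We fix this $i$, restrict $\theta$ to the pairs of type $i$, and normalize. The resulting probability measure is again denoted by $\theta$.

Put $\Pi_j=\rho_i\cdots\rho_j$ for $j\ge i$, and $\Pi_j=1$ for $j<i$. If a node $\beta$ of level $j$ contains a leaf $v$ such that $(u,v)$ has type $i$, then $p(u,\beta)=\rho\Pi_j$. Therefore, for all leaves $u,\,v$ and all nodes $\beta$ of level $j$,
\begin{align}
\label{spread}
\theta(\{u\}\times\beta)\lesssim\frac{\Pi_j}{N},\qquad \theta(\beta\times\{u\})\lesssim\frac{\Pi_j}{N},\qquad \theta(u,v)\lesssim\frac{\Pi_d}{N}E_{vu}^2 .
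\end{align}

{\bf Step 2: the measure seen from the random set $A$.} Let
$$
K_j=k_1\cdots k_j,\qquad R_j=r_1\cdots r_j,\qquad Y_j=R_j/\Pi_j .
$$
Then $Y_j/Y_{j-1}$ equals $r_j$ for $j<i$ and $s_j$ for $j\ge i$. In both cases it is at most $k_j$. Consider the random measure on $\Omega$ given by
$$
\nu(v)=\delta_0^{-1}\sum_{u\in A}\theta(u,v).
$$
By \eqref{prob}, $\E|\nu|\ge 2^{-d}$. By \eqref{spread} with $j=0$, we always have $|\nu|\lesssim 1$.

Fix $j\in[d]$. Let $\beta$ run over the nodes of level $j$, and $\alpha$ over the nodes of level $m$. By \eqref{prob},
$$
\E\sum_\beta\nu(\beta)^2\lesssim\sum_{m=0}^d\frac{\delta_m}{\delta_0}\sum_{\alpha,\beta}\theta(\alpha\times\beta)^2\le\sum_{m=0}^d\frac{K_m}{R_m}\,\max_{\alpha,\beta}\theta(\alpha\times\beta).
$$
For $m\ge j$, we sum the first inequality in \eqref{spread} over the $N/K_m$ leaves of $\alpha$. This gives $\theta(\alpha\times\beta)\lesssim\Pi_j/K_m$, so the $m$-th term is $\lesssim\Pi_j/R_m\le 1/Y_j$. For $m<j$, we sum the second inequality over the leaves of $\beta$. This gives $\theta(\alpha\times\beta)\lesssim\Pi_m/K_j$, so the $m$-th term is $\lesssim K_m/(Y_mK_j)\le 1/Y_j$.

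It follows, by Markov's inequality, that with probability $\gtrsim 1$
\begin{align}
\label{event}
|\nu|\ge 2^{-d-1},\qquad \sum_{\beta\text{ of level }j}\nu(\beta)^2\lesssim\frac1{Y_j},\quad 1\le j\le d .
\end{align}

{\bf Step 3: the estimate of the norm.} Fix $A$ satisfying \eqref{event}, and let $\hat\nu=\nu/|\nu|$. Let $\tau_j\in[0,\kappa_j]$ be the conditional Shannon entropy of $v_j$ given $v_{\le j-1}$, where $v$ has distribution $\hat\nu$. The entropy of a distribution $(p_\beta)$ is at least $-\ln\sum p_\beta^2$, so
$$
\tau_1+\dots+\tau_j\ge\ln Y_j-C,\qquad 1\le j\le d.
$$
Every $v$ in the support of $\hat\nu$ shares its prefix of length $i-1$ with a point of $A$. Hence $\tau_j\le\ln r_j$ for $j<i$, and we get
\begin{align}
\label{entr}
|\tau_j-\ln r_j|\le C\quad(j<i),\qquad \sum_{j=i}^m\tau_j\ge\sum_{j=i}^m\sigma_j-C\quad(i\le m\le d).
\end{align}

For any $f\ge 0$ which is positive on the support of $\hat\nu$,
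\begin{align}
\label{jensen}
\ln\|f\|\ge\sum_v\hat\nu(v)\ln f_v+\sum_{j=1}^d\frac{\tau_j}{q_j}.
\end{align}
For $d=1$ and $q<\infty$ this is Jensen's inequality $\ln\sum f_v^q\ge\sum\hat\nu(v)\ln(f_v^q/\hat\nu(v))$, and for $q=\infty$ it is obvious. The general case follows by induction on $d$.

Let $f_v=\bigl(\sum_{u\in A}E_{vu}^2\bigr)^{1/2}$. The last inequality in \eqref{spread} gives $f_v^2\gtrsim Y_d\,\nu(v)\gtrsim Y_d\,\hat\nu(v)$. By \eqref{jensen}, \eqref{entr} and $\tau_j\le\kappa_j$,
\begin{align*}
\ln\|f\|&\ge\frac12\ln Y_d+\sum_{j=1}^d\Bigl(\frac1{q_j}-\frac12\Bigr)\tau_j-C\\
&\ge\sum_{j<i}\frac{\ln r_j}{q_j}+\frac12\sum_{j\ge i}\sigma_j+\sum_{j\ge i}\Bigl(c_j-\frac12\Bigr)\tau_j-\sum_{j\ge i}\Bigl(c_j-\frac1{q_j}\Bigr)\kappa_j-C .
\end{align*}
For $\vartheta<1/2$ we have $O_i(\vartheta)=\sum_{j\ge i}\sigma_j$. By \eqref{entr} and assertion 1 of Lemma \ref{transport},
$$
\sum_{j\ge i}\Bigl(c_j-\frac12\Bigr)\tau_j=\int_{1/2}^1\sum_{j\ge i,\ c_j>\vartheta}\tau_j\,d\vartheta\ge\int_{1/2}^1O_i(\vartheta)\,d\vartheta-C .
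$$
Together with \eqref{gamma_expl}, this yields $\|f\|\gtrsim\Phi_i(\br,\bs)$. For $i=d+1$ the sums over $j\ge i$ are empty, and the conclusion is immediate.

Finally, for fixed $A$ we average over the signs. Convexity of the norm and Khintchine's inequality give
$$
\E_\varepsilon\|EX\|\ge\bigl\|\,\E_\varepsilon|EX|\,\bigr\|\gtrsim\|f\|,
$$
where the modulus is taken coordinatewise. Since \eqref{event} holds with probability $\gtrsim 1$, the proposition follows.
\end{proof}

\section{Proof of the lower estimate: the general case}

A best approximation of $X$ depends on $X$ nonlinearly. We linearize it by the first Hoeffding projection \cite{hoeffding}, applied once on each level. The bounds for this projection come from Pisier's semigroup method \cite{pisier}, and we include their proof. It uses Stein's interpolation theorem for mixed norms.

\begin{trma}
\label{stein}
{\rm (see \cite{stein, ben_pan, calderon}).} Consider complex mixed-norm spaces $L_{\bp}$ on a product of finite sets with positive measures. Let $T(w)$ be a bounded continuous operator-valued function on the strip $0\le{\rm Re}\,w\le 1$, analytic inside it. Suppose that $T(w)$ is a contraction of $L_{\bp^0}$ for ${\rm Re}\,w=0$ and a contraction of $L_{\bp^1}$ for ${\rm Re}\,w=1$. Then, for $0<\eta<1$, the operator $T(\eta)$ is a contraction of $L_{\bp}$, where $1/p_j=(1-\eta)/p^0_j+\eta/p^1_j$.
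\end{trma}

\begin{Lem}
\label{hoeff}
Let $N\ge 2$, and let $\zeta_1,\dots,\zeta_m$ be independent random variables with finitely many values. For an $l^{\bk}_{\bq}$-valued function $f$ of these variables put
$$
Hf=\sum_{j=1}^m\bigl(\E(f\,|\,\zeta_j)-\E f\bigr).
$$
Then the norm of $H$ on $L_2(l^{\bk}_{\bq})$ is at most $K$, where $K=8\Lambda^2$. If $1<q_j<\infty$ for all $j$, one can take $K$ depending only on $\bq$.
\end{Lem}

\begin{proof}
Let $\E_j$ be the averaging over $\zeta_j$, and let
$$
T_z=\prod_{j=1}^m\bigl(\E_j+z({\rm Id}-\E_j)\bigr)=\sum_{t\ge 0}z^tH_t .
$$
Then $H_1=H$. For $z\in[0,1]$, the operator $T_z$ is a contraction whatever the norm of the values is. On $L_2(l_2^N)$ the $H_t$ are mutually orthogonal projections, so there $T_z$ is a contraction for all complex $z$ with $|z|\le 1$.

Since $N^{-1/2}\|x\|_2\le\|x\|\le N^{1/2}\|x\|_2$, we have $\|H_t\|\le N$ on $L_2(l^{\bk}_{\bq})$. Let $D=\lceil\log_2N\rceil$. For $z\in[0,1/2]$, the polynomial $\sum_{t\le D}z^tH_t$ has norm at most $1+N2^{-D}\le 2$. Markov's inequality for the derivative of a polynomial gives $\|H_1\|\le 8D^2\le 8\Lambda^2$.

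Let $1<q_j<\infty$. Choose $\eta\in(0,1)$ and $\tilde q_j\in(1,\infty)$ with $1/q_j=(1-\eta)/\tilde q_j+\eta/2$. Apply Theorem \ref{stein} to $T(w)=T_{\exp(-\tau e^{{\rm i}\phi w})}$, where $\tau>0$ and $|\phi|\le\pi/2$. It shows that $T_{\exp(-\zeta)}$ is a contraction of $L_2(l^{\bk}_{\bq})$ for $|\arg\zeta|\le\eta\pi/2$. Thus $\|T_z\|\le 1$ on the circle $|z|=e^{-a}$, where $a=\pi\cot(\eta\pi/2)$. By Cauchy's formula, $\|H_1\|\le e^a$.
\end{proof}

Let $\dim L\le n$, and let $\dist(x,L)\le\delta$ for all $x\in V_{\br}$. For the random vector $X$ from \S 3, choose a function $f$ of the variables $J_\xi$, $\varepsilon_\xi$ such that $X-f\in L$ and $\|f\|\le\delta$.

For a word $\xi$ of length $j$, let $\zeta_\xi$ be the collection of all variables $J_{\xi'}$ and $\varepsilon_{\xi'}$ whose index begins with $\xi$, including $\xi'=\xi$. We define an operator $Q_j$ as follows: freeze all $J_{\xi'}$ with $\xi'$ of length less than $j$, and apply $H$ with respect to the independent variables $\zeta_\xi$, where $\xi$ has length $j$. These operators have three properties.
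\begin{enumerate}
\item By Lemma \ref{hoeff}, $\|Q_j\|\le K$ on $L_2(l^{\bk}_{\bq})$. Also, $Q_j$ takes $L$-valued functions to $L$-valued functions.
\item $Q_jX=X$. Indeed, after the freezing, $X$ is a sum of mean zero functions, each depending on a single $\zeta_\xi$.
\item $Q_j\cdots Q_1f=\sum_\xi f_\xi$, where $\xi$ has length $j$, and $f_\xi$ depends only on $\zeta_\xi$ and $J_{\xi_{\le1}},\dots,J_{\xi_{\le j-1}}$. This follows by induction: in $Q_{j+1}f_\xi$, only the terms indexed by the words extending $\xi$ can be nonzero.
\end{enumerate}

For $j=d$, the function $f_\xi$ depends only on $U_\xi$ and $\varepsilon_\xi$. Take the odd part of $Q_d\cdots Q_1f$ with respect to the simultaneous change of all signs. We obtain a function
$$
\tilde f=\sum_\xi\varepsilon_\xi\,y_\xi(U_\xi),\qquad X-\tilde f\in L,\qquad \bigl(\E\|\tilde f\|^2\bigr)^{1/2}\le K^d\delta .
$$
Each $u\in\Omega$ is a possible value of $U_\xi$ for exactly one $\xi$. For this $\xi$ we set $Ee_u=y_\xi(u)$; then $\tilde f=EX$. Multiplying $X-\tilde f$ by $\varepsilon_\xi$ and averaging over the signs, we see that $e_u-Ee_u\in L$ for all $u$. Hence ${\rm rank}\,({\rm Id}-E)\le n$, and Proposition \ref{linear} gives $K^d\delta\gtrsim\Psi(\br,N/n)$. Thus
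\begin{align}
\label{lower_v}
d_n(V_{\br},\,l^{\bk}_{\bq})\gtrsim K^{-d}\,\Psi(\br,\,N/n).
\end{align}
By \eqref{v_incl}, we get $d_n(M,\,l^{\bk}_{\bq})\gtrsim K^{-d}F$. The two values of $K$ in Lemma \ref{hoeff} give the two lower estimates, and Theorem \ref{main} is proved.

\section{Proofs of the corollaries}

\begin{proof}[\bf Proof of Corollary \ref{example}]
The ball is the convex hull of $V_{\br}$ with $\br=(1,k_2,1)$. By Proposition \ref{upper_v}, \eqref{lip} and \eqref{lower_v}, it suffices to compute $\Psi(\br,R)$. Since the $\Phi_i$ are nondecreasing in $\bs$ and $R\le k_3$, we may take $\bs=(y,\,k_2,\,R/y)$ with $1\le y\le\min\{R,k_1\}$. Then
$$
\Phi_2=\Phi_3=k_2\Bigl(\frac{R}{yk_3}\Bigr)^{1/2}\le k_2=\Phi_4 .
$$
To find $\Phi_1$, note that $t_1^{1/q}t_2t_3^{1/2}\ge(t_1t_2)^{1/q-1/2}(t_1t_2t_3)^{1/2}$. Hence, for $yk_2\le k_1$, the minimum in \eqref{gamma} is attained at $(yk_2,\,1,\,R/y)$, and
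$$
\Phi_1=(yk_2)^{1/q}\Bigl(\frac{R}{yk_3}\Bigr)^{1/2}.
$$
This expression increases in $y$, while $\Phi_2$ decreases. They coincide at $y=k_2^{q-1}$, and there $yk_2\le k_1$. So the maximum in \eqref{psi} is attained at $y=\min\{R,\,k_2^{q-1}\}$, which gives the stated values.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{rigid}]
Let $M=B^{\bk}_{\bp}$, and suppose that (i) and (ii) hold. Let $Z$ consist of the indices $j$ such that either $p_j<q_j$, or $q_j<q_i$ for some $i<j$ with $p_i<q_i$. By (i) and (ii), we have $p_j\le q_j\le 2$ for $j\in Z$. For $j\notin Z$ we have $p_j\ge q_j$. Put $r_j=1$ for $j\in Z$ and $r_j=k_j$ otherwise. Then $\lambda_M(\br)\prod_jr_j^{1/q_j}=d_0$.

If $i\in Z$, $j\notin Z$ and $i<j$, then $q_j\ge q_i$ by the definition of $Z$, so $c_j\le c_i$. Hence the transport procedure for $\bs=\br$ moves nothing. By Lemma \ref{transport}, $\Phi_i(\br,\br)=\prod_jr_j^{1/q_j}$ for all $i$. Thus $F\ge d_0$, and Theorem \ref{main} gives the lower estimates.

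Now suppose that (i) or (ii) fails, and let $k_1=\dots=k_d=k\ge 2$. By \eqref{lip},
$$
F\le\frac Nn\max_{\br}\lambda_M(\br)\Gamma_1(\br).
$$
For real $r_j=k^{y_j}$, $y\in[0,1]^d$, write $\Gamma_1(\br)\prod_jr_j^{-1/p_j}=k^{\psi(y)}d_0$. By \eqref{gamma_expl}, the function $\psi$ is continuous and does not depend on $k$. Since $\Gamma_1(\br)\le\prod_jr_j^{1/q_j}$, we have $\psi\le 0$. Equality requires $r_j=1$ for $p_j<q_j$, $r_j=k$ for $p_j>q_j$, and $\Gamma_1(\br)=\prod_jr_j^{1/q_j}$.

These requirements are incompatible. If (i) fails at $j$, then $r_j=1$, and the choice $t=\br$ in \eqref{gamma} gains the factor $k^{1/q_j-1/2}<1$. If (i) holds and (ii) fails for $i<j$, then $q_j<q_i\le 2$, $r_i=1$ and $r_j=k$. Interchanging these two coordinates of $\br$ gives an admissible $t$ and gains the factor $k^{1/q_i-1/q_j}<1$.

Hence $\max\psi=-3\gamma$ for some $\gamma>0$. For $Nk^{-\gamma}\le n\le N/2$, Theorem \ref{main} gives $d_n\lesssim\Lambda^Ck^{-2\gamma}d_0$, so $d_n\le k^{-\gamma}d_0$ for large $k$. For larger $n$ we use the monotonicity of the widths.
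\end{proof}

\end{document}
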